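\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widetilde h}
\newcommand{\R}{\mathbf R}
\newcommand{\Cx}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Band edge spectra generated by rational tori:\\
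the full range of perturbation strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider analytic non-selfadjoint perturbations, of size $\eps$, of a selfadjoint $h$-pseudodifferential operator in dimension 2, in the case where an edge of the spectral band comes from a rational invariant torus. For $Ch^2\le\eps\le 1/C$, we determine all eigenvalues in a fixed fraction of the band next to that edge, by a Bohr--Sommerfeld rule with an exponentially small remainder. If the unperturbed operator has a nonzero subprincipal symbol, the range is $Ch\le\eps\le1/C$. Examples show that the lower bounds are necessary. This solves a problem of Hitrik and Sj\"ostrand, in a larger range of $\eps$ and a larger spectral region than they asked for.
\end{abstract}

\noindent{\bf Keywords and Phrases:} Non-selfadjoint operator, semiclassical limit, rational torus, Bohr--Sommerfeld rule, quantum Birkhoff normal form, exponential weight, Grushin problem.

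\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35P20, 37J40, 58J40, 81Q12, 81Q20

\tableofcontents

\section{Introduction}

Let $P_\eps$ be an analytic $h$-pseudodifferential operator in dimension two, selfadjoint for $\eps=0$, with principal symbol $p+i\eps q+\cO(\eps^2)$. Its eigenvalues near $0$ lie in a band of width $\cO(\eps)$, whose edges are controlled by the extreme long time averages of $q$ along the Hamilton flow of $p$, see \cite{Le,Sj00}. When this flow is integrable, the finer structure of the spectrum reflects the arithmetic of the invariant tori. Diophantine tori produce distorted lattices of eigenvalues, as shown by Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV}. For rational tori, upper bounds on the number of eigenvalues were obtained in \cite{HS08}.

Hitrik and Sj\"ostrand \cite{HS18} studied the case where the smallest average $q_0$ is attained on one closed orbit, lying in a rational torus. They found complete asymptotic expansions for the eigenvalues within $\cO(\sqrt\eps h)$ of the edge of the band, assuming that the subprincipal symbol of $P_0$ vanishes and that
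\begin{equation}\label{oldrange}
h^{9/8-\delta}\le\eps\le h^{18/19+\delta},\qquad\delta>0 .
\end{equation}
At the end of Section 3 of that paper they posed the problem of reaching the range
\begin{equation}\label{conjrange}
h^2\ll\eps\ll h^{2/3},
\end{equation}
which their heuristics suggested might be optimal. Their numerical experiments also showed that these eigenvalues are the tips of long chains, called legs, entering the band. The eigenvalues further along the legs were left undetermined because of pseudospectral effects.

In this paper we solve that problem, remove the restriction $\eps\ll h^{2/3}$, and determine a portion of length $\asymp\eps$ of each leg. Roughly stated, the result is as follows; see Theorem \ref{main} for the precise version. Let $\wh=h/\sqrt\eps$ and assume only that $\eps$ and $\wh$ are smaller than a fixed constant. If the subprincipal symbol of $P_0$ vanishes, or if $h/\eps$ is also small, then the eigenvalues in
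\[
|z|<1/C,\qquad \Im z<\eps(q_0+1/C)
\]
are simple and given by
\[
E(\tau)+\eps F(\tau,I;\eps,h)+\cO\big(\eps e^{-c/\wh}\big),\qquad
\tau\in h(\Z-\theta_2),\quad I\in\wh(\N+\tfrac12).
\]
Here $E(\tau)$ is the energy of the rational torus with action $\tau$, and $F$ is holomorphic, with an expansion in powers of $\wh$. This accounts for $\asymp\sqrt\eps/h$ eigenvalues on each leg, compared with $\cO(1)$ in \cite{HS18}. Integrability is needed only near the torus. We also allow finitely many extremal orbits, which is necessary in the presence of a time reversal symmetry.

Several ideas in the proof come from earlier work. The scale $\wh$, and the use of weights on that scale near a rational torus, are from \cite{HS08,HS18}. Melin and Sj\"ostrand \cite{MS} showed that the absence of small divisors in non-selfadjoint problems in dimension two gives access to $h$-independent spectral regions; see \cite{Sj03} for a closed hyperbolic orbit, and \cite{Mo} for the classical normal form there. For a non-degenerate critical point in dimension one, results in $h$-independent regions are due to Hitrik \cite{Hi}, with exponentially accurate versions by Hitrik and Zworski \cite{HZ} and R\'eguer \cite{Re}. Convergence theorems for quantum normal forms were proved by Graffi and Villegas-Blas \cite{GV} and Garay \cite{Ga}. We also mention the recent study \cite{ABM} of the extreme eigenvalues of $-h^2\Delta+iV$. The additional difficulties here are that the Floquet exponents of the relevant complex orbit degenerate like $\sqrt\eps$, and that $P_\eps-z$ fails to be elliptic on a whole real energy surface as $\eps\to0$.

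\section{Statement of the main results}

\subsection{General assumptions}

We work with the class of operators of \cite{HS18}. Either $M=\R^2$, or $M$ is a compact real analytic surface. In the first case, $P_\eps$ is the $h$-Weyl quantization of a symbol $\sim\sum_{j\ge0}h^jp_{j,\eps}$. The expansion holds in the space of smooth functions of $\eps\in{\rm neigh}(0,\R)$ with values in the holomorphic functions that are $\cO(m)$ in a tube around $\R^4$, where $m\ge1$ is an order function. In the second case, $P_\eps$ is an $h$-differential operator of some order $m_0$, and $m=\langle\xi\rangle^{m_0}$. Its coefficients in analytic charts are bounded and holomorphic, smooth in $\eps$, and have similar expansions in $h$, those of top order being independent of $h$.

In both cases we assume that $|p_{0,\eps}|\ge m/C$ near infinity and that $P_0$ is formally selfadjoint. We equip $P_\eps$ with the Sobolev space $H(m)$ as its domain. For small $h,\eps,z$, the operator $P_\eps-z$ is then Fredholm of index zero, and the spectrum near $0$ is discrete. We write
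\[
p_{0,\eps}=p+i\eps q+\cO(\eps^2m)
\]
and assume that $q$ is real near the real energy surface $p^{-1}(0)$. The subprincipal symbol of $P_0$ is denoted by $p_{1,0}$. The small parameters will be
\begin{equation}\label{param}
\nu=\sqrt\eps,\qquad \wh=\frac h\nu,\qquad
\beta=\begin{cases}0&\text{if }p_{1,0}\equiv0,\\ h/\eps&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Assumptions on the classical flow}

Assume that $p^{-1}(0)$ contains a torus $\Lambda_0$ near which there are real analytic symplectic coordinates $(x,\xi)\in T^*\T^2$, $\T=\R/2\pi\Z$, such that $\Lambda_0=\{\xi=0\}$ and
\begin{equation}\label{H1}
p=p(\xi),\qquad\partial_{\xi_1}p(0)=0,\qquad\partial_{\xi_2}p(0)>0,\qquad\partial^2_{\xi_1}p(0)\ne0 .
\end{equation}
Solving $\partial_{\xi_1}p=0$ for $\xi_1=f(\xi_2)$, we obtain
\begin{equation}\label{pform}
p(\xi)=E(\xi_2)+g(\xi)(\xi_1-f(\xi_2))^2,\qquad E'(0)>0,\quad g(0)\ne0,
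\end{equation}
with $E(0)=f(0)=0$. Let $\langle q\rangle_2(x_1,\xi)$ be the mean value of $q$ in $x_2$. We assume that
\begin{equation}\label{H2}
\langle q\rangle_2(\cdot,0)\text{ attains its minimum }q_0\text{ at a single point, which is non-degenerate.}
\end{equation}
Our only global dynamical assumption is
\begin{equation}\label{H3}
\limsup_{T\to\infty}\frac1T\int_0^Tq(\exp(tH_p)(X))\,dt>q_0\quad\text{for every }X\in p^{-1}(0)\setminus\Lambda_0 .
\end{equation}
These conditions hold under the hypotheses of \cite[Theorem 2.1]{HS18}. There the whole energy surface is foliated by invariant leaves, and $\lim_T\inf_\Lambda$ of the time averages is required to exceed $q_0$ uniformly over the leaves $\Lambda\ne\Lambda_0$.

For small real $\tau$ we introduce the one-dimensional symbol
\begin{equation}\label{ptau}
p_\tau(x_1,\eta)=g(f(\tau),\tau)\eta^2+i\langle q\rangle_2(x_1,f(\tau),\tau).
\end{equation}
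Let $b(\tau)$ be the minimum of $\langle q\rangle_2(\cdot,f(\tau),\tau)$, attained at $x_1(\tau)$, and define $\mu(\tau)$ by
\[
\mu(\tau)^2=i\,\partial_{\xi_1}^2p(f(\tau),\tau)\,\partial_{x_1}^2\langle q\rangle_2(x_1(\tau),f(\tau),\tau),\qquad\Im\mu(\tau)>0 .
\]
Finally, let $\theta=S/(2\pi h)+k_0/4\in\R^2$, where $S$ and $k_0$ are the actions and the Maslov indices of the two coordinate cycles of $\Lambda_0$, and put
\[
\tau_j=h(j-\theta_2),\quad j\in\Z,\qquad I_k=\wh(k+\tfrac12),\quad k\in\N=\{0,1,\dots\}.
\]

\subsection{The main results}

\begin{theo}\label{main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. There are a neighborhood $\Omega$ of $0$ in $\Cx^2$ and constants $c_0,C_0>0$ such that the following holds whenever
\begin{equation}\label{range}
C_0h^2\le\eps\le1/C_0,\qquad\beta\le1/C_0 .
\end{equation}
There is a holomorphic function $F=F(\cdot;\eps,h)$ on $\Omega$ such that the discs of radius $\eps e^{-c_0/\wh}$ centered at
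\begin{equation}\label{lambda}
\lambda_{j,k}=E(\tau_j)+\eps F(\tau_j,I_k;\eps,h),\qquad(\tau_j,I_k)\in\Omega,
\end{equation}
are pairwise disjoint and cover the spectrum of $P_\eps$ in
\[
\mathcal R=\{z\in\Cx;\ |z|<1/C_0,\ \Im z<\eps(q_0+1/C_0)\}.
\]
Each disc that meets $\mathcal R$ contains exactly one eigenvalue $z_{j,k}$, and it is algebraically simple. Uniformly on $\Omega$ and in the range \eqref{range}, we have
\begin{equation}\label{Fexp}
F\sim\sum_{\ell\ge0}\wh^\ell F_\ell(\tau,I,\nu,\beta),
\end{equation}
with $F_\ell$ holomorphic in $(\tau,I)$ and smooth in $\nu,\beta\ge0$. The function $F_0(\tau,\cdot,0,0)$ is the Birkhoff normal form of $p_\tau$ at $(x_1(\tau),0)$, that is, the inverse of the action $w\mapsto(2\pi)^{-1}\oint\eta\,dx_1$ along the suitably oriented vanishing cycle of the complex curve $p_\tau=w$. Moreover,
\begin{equation}\label{Fprop}
\begin{gathered}
F_0(\tau,I,0,0)=ib(\tau)+\mu(\tau)I+\cO(I^2),\\
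F_0(\tau,0,\nu,0)=ib(\tau)+\cO(\nu^2),\qquad F_1(\tau,I,0,0)=0 .
\end{gathered}
\end{equation}
\end{theo}

Taylor expansion at $I=0$ gives the behavior of the tips of the legs.

\begin{cor}\label{tips}
Let $p_{1,0}=0$ and $C_0h^2\le\eps\le1/C_0$. For bounded $k$,
\begin{equation}\label{tipexp}
z_{j,k}\sim E(\tau_j)+i\eps b(\tau_j)+\eps^2e(\tau_j,\sqrt\eps)+\sqrt\eps h\sum_{\ell\ge0}\wh^\ell\lambda_k^\ell(\tau_j,\sqrt\eps),
\end{equation}
where $e$ and $\lambda_k^\ell$ are smooth and $\lambda_k^0(\tau,0)=\mu(\tau)(k+\frac12)$. If $\eps=\cO(h^{2/3})$, every eigenvalue in $\mathcal R$ with $\Re z=\cO(\wh)$ and $\Im z\le\eps(q_0+\cO(\wh))$ is of this form.
\end{cor}

\noindent{\it Remark.} The corollary extends \cite[Theorem 2.1]{HS18} from \eqref{oldrange} to \eqref{conjrange} and beyond. The term $\eps^2e$ is not displayed in the formula of the arXiv version of that paper, but a complete expansion must contain it, as one sees by adding $\eps^2$ to $P_\eps$. We have $\eps^2\ll\sqrt\eps h$ exactly when $\eps\ll h^{2/3}$. Thus $h^{2/3}$ is where this shift overtakes the spacing along a leg, while the structure of the spectrum stays the same.

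\begin{theo}\label{multi}
Replace $\Lambda_0$ by a finite disjoint union of tori, each satisfying \eqref{H1}. Assume that on each of them $\langle q\rangle_2(\cdot,0)$ has the minimum $q_0$, attained at finitely many non-degenerate points, and that \eqref{H3} holds off the union. Each minimum point then gives a family \eqref{lambda} with the properties \eqref{Fexp}, \eqref{Fprop}. For suitable $c_0,C_0$ and in the range \eqref{range}, the discs of radius $\eps e^{-c_0/\wh}$ around the points of all these families cover the spectrum in $\mathcal R$. Every connected component of their union that meets $\mathcal R$ contains as many eigenvalues as centers, both counted with multiplicity.
\end{theo}

\noindent{\it Remark.} Neither $\eps\ge C_0h^2$ nor $\beta\le1/C_0$ can be dropped; see Proposition \ref{sharp}.

\medskip
Section \ref{outl} describes the method. In Section \ref{glob} we localize to a neighborhood of $\Lambda_0$. This is the only place where we quote results from analytic microlocal analysis. Section \ref{alg} sets up a calculus of difference operators, which is used in Section \ref{nf} to construct a convergent normal form and in Section \ref{res} to localize to the closed orbit. The theorems are proved in Section \ref{gru}, and the examples are in Section \ref{ex}.

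\section{Outline of the proof}\label{outl}

After subtracting $i\eps q_0$ and translating $x_1$, we assume from now on that $q_0=0$ and $x_1(0)=0$. We write $V(x_1)=\langle q\rangle_2(x_1,0)\ge0$ and $\mu=\mu(0)$. The model for $\eps^{-1}P_\eps$ is
\[
\eps^{-1}hD_{x_2}+(\wh D_{x_1})^2+iV(x_1).
\]
In $\mathcal R$ one must expect the resolvent to be exponentially large in $1/\wh$, so we cannot neglect errors that are only $\cO(h^\infty)$. We therefore accept exponential losses in the a priori estimates, and arrange that every error is exponentially smaller than the loss that multiplies it. There are three steps.

First, a solution on $M$ is controlled by its Fourier coefficients near $\Lambda_0$, with a loss $e^{C\eps/h}$. The passage to the torus costs errors $e^{-c/h}$.

Second, the Fourier coefficients are controlled by the part of the solution near $x_1=\eta=0$, where $\eta=(\xi_1-f(\xi_2))/\nu$. Here we use a small multiple of the weight $V'(x_1)\eta/(1+\eta^2)$. It is bounded, and yet it increases the imaginary part near $x_1=0$ for all $\eta\neq0$, including $|\eta|\asymp1/\nu$.

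Third, at distance $\cO(\rho)$ from $x_1=\eta=0$, with $\rho$ small and fixed, we expand in complex Hermite functions and diagonalize the resulting matrix by Newton's method. The divisors are close to $\mu n_1+E'(0)n_2/\nu$. They are never small, uniformly in $\nu$, since $\mu$ is not real. The errors in this step are $e^{-c\rho^2/\wh}$, while the losses in the last two steps are $e^{o(\rho^2)/\wh}$ as $\rho\to0$. This margin allows us to solve a Grushin problem.

\section{Reduction to the torus and the global weight}\label{glob}

We use the maximum norm on $\Z^2$ and $\Cx^2$. For $n\in\Z^2$ let $\xi_n=h(n-\theta)$, so that the second component of $\xi_n$ is $\tau_{n_2}$. For $\xi$ and $\xi_n$ small, put
\[
[\xi]=\max(|\xi_1-f(\xi_2)|,|\xi_2|),\qquad \eta_n=\frac{\xi_{n,1}-f(\tau_{n_2})}\nu .
\]
Let $1_r$ be the multiplication by the indicator function of $\{n;\ [\xi_n]\le r\}$.

By \cite[Theorem 2.4]{HS04}, the action-angle map is quantized by an analytic Fourier integral operator with values in the Floquet space spanned by the $e^{ix\cdot\xi_n/h}$. This operator is microlocally unitary modulo $\cO(e^{-c/h})$, and conjugation by it transforms Weyl symbols by the canonical map, up to $\cO(h^2)$. By the analytic Egorov theorem (\cite[Sections 4 and 7]{Sj82}, \cite[Sections 2.5 and 2.7]{HSm}), it intertwines $P_\eps$, microlocally and modulo $\cO(e^{-c/h})$, with an operator whose symbol $a$ is bounded and holomorphic in a fixed complex neighborhood of $\xi=0$. The map taking the symbol of $P_\eps$ to $a$ is linear, independent of $\eps$, and has an expansion in powers of $h$. Hence $a\sim\sum h^ja_j(x,\xi,\eps)$ with $a_j$ smooth in $\eps$. We quantize $a$ with $hD$ to the left of $x$. As $p$ does not depend on $x$, we still have $a_0=p_{0,\eps}$ and $a_1|_{\eps=0}=p_{1,0}$.

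Write $a=p(\xi)+\eps Q$. Since $h=\nu\wh$ and $h^j/\eps=\nu^{j-2}\wh^j$, we get
\begin{equation}\label{Qexp}
Q\sim\sum_{\ell\ge0}\wh^\ell Q_\ell(x,\xi,\nu,\beta),\qquad Q_0=iq+\beta p_{1,0}+\cO(\nu^2),\qquad Q_1=\cO(\nu),
\end{equation}
with $Q_\ell$ smooth in $(\nu,\beta)$. If $Q=\sum_l\widehat Q_l(\xi)e^{il\cdot x}$, then $a/\eps$ acts on Fourier coefficients by
\begin{equation}\label{Hdef}
(Hw)(n)=\eps^{-1}p(\xi_n)w(n)+\sum_{l\in\Z^2}\widehat Q_l(\xi_n)w(n-l).
\end{equation}
The FBI transform of $e^{ix\cdot\xi_n/h}$ is a Gaussian in $\xi-\xi_n$. So a function is exponentially small microlocally near $\{[\xi]\le r\}$ precisely when its Fourier coefficients are exponentially small for $\xi_n$ near that set. We let $\cU u$ be the sequence of Fourier coefficients of the image of $u$, cut off to a small set $[\xi_n]\le2r_0$. The facts just recalled then read as follows.

\begin{prop}\label{fio}
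The operator $\cU:L^2(M)\to\ell^2$ is uniformly bounded, and
\[
1_{r_0}(\cU P_\eps-\eps H\cU)=\cO(e^{-c/h}),\qquad 1_{r_0}(\cU\cU^*-1)1_{r_0}=\cO(e^{-c/h}).
\]
For each $0<r\le r_0$ there is $c_r>0$ such that the FBI transform of $u-\cU^*1_r\cU u$ is $\cO(e^{-c_r/h})\|u\|$ in a complex neighborhood of $\Lambda_0$ depending only on $r$.
\end{prop}

We also need the deformed spaces of Helffer and Sj\"ostrand; see \cite[Section 1]{Sj96}, \cite[Appendix]{HS04}, and the expositions \cite{GZ,GJ}. Let $\mathcal T$ be an analytic FBI transform on $M$ and let $G\in C_0^\infty(T^*M;\R)$. For small $\eps$ there is a deformation $\Lambda_{\eps G}$ of $T^*M$, parametrized by $X\mapsto X+i\eps H_G(X)+\cO(\eps^2)$, and a norm $\|u\|_G=\|\mathcal Tu\|_{L^2(\Lambda_{\eps G},e^{-2\Phi/h})}$ with $\Phi=\cO(\eps)$. This norm is equivalent to the $L^2$ norm up to factors $Ce^{C\eps/h}$. For $\varphi$ in a bounded set of symbols of order $1/m$, we have the quantization-multiplication formula
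\begin{equation}\label{toep}
(\varphi\mathcal TP_\eps u,\mathcal Tu)=(\varphi\,p_{0,\eps}|_{\Lambda_{\eps G}}\mathcal Tu,\mathcal Tu)+\cO(h)\|u\|_G^2 .
\end{equation}

\begin{prop}\label{obs}
For each $0<r\le r_0$ there are $c,C>0$ such that, if $h^2\le\eps\le c$, $|z|\le c$ and $\Im z\le c\eps$, then
\[
\|u\|\le Ce^{C\eps/h}h^{-C}\big(\eps^{-1}\|(P_\eps-z)u\|+\|1_r\cU u\|\big),\qquad u\in H(m).
\]
\end{prop}

\begin{proof}
Let $\omega=\{|\xi|<r'\}$ be relatively compact in the neighborhood given by Proposition \ref{fio}. The set $p^{-1}(0)\setminus\omega$ is compact and invariant. By \eqref{H3}, it is covered by finitely many open sets, on each of which $\int_0^{T_i}q\circ\exp(tH_p)\,dt\ge1$ for some $T_i\geq1$. Concatenating such pieces of trajectories, we see that the average of $q$ over $[0,T]$ is positive on this set for $T$ large. That average equals $q-H_pG$, where $G=-\int_0^T(1-t/T)\,q\circ\exp(tH_p)\,dt$. Cutting $G$ off away from $p^{-1}(0)$, we obtain $G\in C_0^\infty$ and $c'>0$ with
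\[
q-H_pG\ge2c'\quad\text{on }\{|p|\le c'\}\setminus\omega .
\]
Take $c\ll c'$, and let $0\le\chi\le1$ be smooth, supported in $\{|p|<c'\}$ and equal to $1$ on $\{|p|\le c'/2\}$.

Suppose first that $\eps\ge C_1h$ with $C_1$ large, and let $\varphi=\chi+i\eps(p-\Re z)/m^2$. On $\Lambda_{\eps G}$ we have $p_{0,\eps}=p+i\eps(q-H_pG)+\cO(\eps^2m)$, and so
\[
\Im\big(\varphi(p_{0,\eps}-z)\big)=\chi\Im(p_{0,\eps}-z)+\eps\frac{(p-\Re z)^2}{m^2}+\cO(\eps^2)\ge\frac\eps C-C\eps1_\omega .
\]
Now \eqref{toep} gives $\|u\|_G\le C\eps^{-1}\|(P_\eps-z)u\|_G+C\|1_\omega\mathcal Tu\|$. By Proposition \ref{fio}, the last term is at most $Ce^{C\eps/h}(\|1_r\cU u\|+e^{-c_r/h}\|u\|)$. The result follows for small $\eps$.

If $\eps\le C_1h$, then $B=e^{-(\eps/h)G^w}$ and $B^{-1}$ are ordinary $h$-pseudodifferential operators of order $0$. We have $P'=BP_\eps B^{-1}=P_0+\eps R$, where $R$ has the principal symbol $i(q-H_pG)$. Let $\chi_1=1$ on $\omega$ be a cutoff with slightly larger support. For $A$ large,
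\[
\Re q-H_pG-c+A(p-\Re z)^2+A\chi_1^2\ge m^2/C .
\]
Since $P_0$ is selfadjoint, G\aa rding's inequality yields
\[
\|v\|_{H(m)}^2\le C\big(\eps^{-1}|\Im((P'-z)v,v)|+\|(P_0-\Re z)v\|^2+\|\chi_1^wv\|^2\big).
\]
Also $\|(P_0-\Re z)v\|\le\|(P'-z)v\|+C\eps\|v\|_{H(m)}$. It remains to take $v=Bu$ and to note that $\|\chi_1^wBu\|\le C\|1_r\cU u\|+\cO(h^\infty)\|u\|$.
\end{proof}

\section{An algebra of difference operators}\label{alg}

The norms below play the role of the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}. Fix a compact set $K\subset\R^2$ and $0\le\kappa\le1$, and write $n^\kappa=(n_1,\kappa n_2)$. For $s>0$, let $\cA_s$ be the space of formal sums
\[
a=\sum_{d\ge0}\sum_{|n|\le d}a_{d,n}(y,t)S^n,\qquad\|a\|_s=\sum_{d,n}e^{sd}\sup|a_{d,n}|<\infty,
\]
where $n\in\Z^2$, $S^n=S_1^{n_1}S_2^{n_2}$, and $a_{d,n}$ is holomorphic on
\[
\{(y,t)\in\Cx^2\times\Cx;\ \dist(y,K)+d|t|<s\}.
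\]
The degree $d$ is kept as a label, so terms of different degrees are not combined. The product is defined by
\[
\big(a(y)S^n\big)\big(b(y)S^{n'}\big)=a(y)\,b(y+tn^\kappa)\,S^{n+n'},
\]
the degrees being added. Since $|n|\le d$, the domains match, and $\cA_s$ is a Banach algebra. We call $a$ diagonal if only $n=0$ occurs. With $\Delta_nb=(b(y+tn^\kappa)-b(y))/t$, the bracket $\ad_ab=\{a,b\}=t^{-1}(ab-ba)$ is given by
\begin{equation}\label{brack}
\{aS^n,bS^{n'}\}=(a\,\Delta_nb-b\,\Delta_{n'}a)S^{n+n'}.
\end{equation}

\begin{lemma}\label{lie}
If $0<\sigma<s$, then $\|\ad_G^ka\|_{s-\sigma}\le k!\,(4e\sigma^{-2}\|G\|_s)^k\|a\|_s$ for all $k\ge 1$.
\end{lemma}

\begin{proof}
Let $s'<s_1,s_2$, $a\in\cA_{s_1}$ and $b\in\cA_{s_2}$. In \eqref{brack}, if $aS^n$ has degree $d$, Cauchy's inequality gives $|\Delta_nb|\le d\sup|b|/(s_2-s')$ on the domain corresponding to $s'$. Also $de^{s'd}\le e^{s_1d}/(e(s_1-s'))$. Treating the other term in the same way, we get
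\[
\|\{a,b\}\|_{s'}\le\frac{\|a\|_{s_1}\|b\|_{s_2}}{(s_1-s')(s_2-s')}.
\]
Apply this $k$ times, with $s_1=s$ and with $s'$ decreasing from $s-\sigma/2$ in steps of $\sigma/2k$, and use $k^k\le e^kk!$.
\end{proof}

Everything above also holds when $t>0$ is frozen, and freezing $t$ is a homomorphism of norm at most one. For frozen $t$, the element $U=e^{G/t}$ is defined, $\|U^{\pm1}\|_s\le e^{\|G\|_s/t}$, and $UaU^{-1}=e^{\ad_G}a$.

For frozen $t$, we let $\cA_s$ act on sequences. Choose a lattice $y_m=y_0+tm^\kappa$, $m\in\Z^2$, put $D=\lfloor s/10t\rfloor$, and set
\[
(\Op(a)w)(m)=\sum_{d\le D}\sum_na_{d,n}(y_m,t)\,w(m+n).
\]
This involves only the $w(m')$ with $|m'-m|\le D$. We evaluate such operators, and products of two of them, only where $\dist(y_m,K)\le3s/5$, so that all coefficients are defined. Let $W>0$ satisfy $W(m)\le e^{\vartheta|m-m'|}W(m')$ with $\vartheta\le s/2$, and let $\|w\|_W=\|Ww\|_{\ell^2}$. Then $S^n$ has norm at most $e^{\vartheta|n|}$. Summing over terms, we get for this norm
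\begin{equation}\label{op1}
\|\Op(a)\|\le\|a\|_s,\qquad\|\Op(a)\Op(b)-\Op(ab)\|\le e^{-sD/2}\|a\|_s\|b\|_s ,
\end{equation}
because the difference consists of terms of total degree $>D$. In particular, \emph{the terms of degree $0$ of $a$ and $b$ do not contribute to this difference}. This is why terms of size $1/\eps$ will be harmless. In the same way,
\begin{equation}\label{op2}
W\Op(a)W^{-1}-\Op(a)=\cO_s(\vartheta\|a\|_s)\quad\text{on }\ell^2 .
\end{equation}

\section{A convergent quantum normal form near the closed orbit}\label{nf}

We fix a small $s>0$, such that in particular $|\widehat Q_l(\xi)|\le Ce^{-10s|l|}$ for $\xi$ in a fixed complex neighborhood of $0$. Next we choose a small $\rho>0$. In this section and the next, the constants $C,c$ and those in $\cO(\cdot)$ do not depend on $\rho$ unless indicated. Finally $\nu,\wh,\beta$ are taken small depending on $\rho$, and in any case at most $\rho^{20}$. Put
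\begin{equation}\label{consts}
r=\rho^{10},\qquad\hbar=\wh/\rho^2,\qquad L=\exp(\rho^{1/3}/\hbar).
\end{equation}
Thus $e^{C\rho/\hbar}$ and all fixed powers of $1/\rho$ and $1/\wh$ are at most $L^{1/10}$, while $e^{-c/\hbar}\le L^{-100}$. We work with sequences on $\{[\xi_n]\le2r\}$, extended by zero, and $H$ denotes the compression of \eqref{Hdef} to this set. The boundary of the set will be suppressed by the Combes--Thomas weight
\begin{equation}\label{Wdef}
W(n)=\exp\big(-r([\xi_n]-r/2)_+/h\big),
\end{equation}
for which $\vartheta=\cO(r)$.

\subsection{Complex Hermite functions}

Choose $\gamma$ with $\gamma^4=g(0)/(2iV''(0))$ and $\Re\gamma^2>0$. Then $\mu=g(0)/\gamma^2$. Define $\phi_k$ by
\begin{equation}\label{gen}
\mathcal G(\eta,\zeta):=\exp\frac{-\gamma^2\eta^2+2i\gamma\eta\zeta+\zeta^2/2}{\wh}=\sum_{k\ge0}\frac{(\rho\zeta/\wh)^k}{k!}\phi_k(\eta).
\end{equation}
Cauchy's inequality on $|\zeta|^2=\wh k$ gives
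\begin{equation}\label{phi1}
|\phi_k(\eta)|\le(C\hbar k)^{k/2}e^{-c\eta^2/\wh},\qquad\eta\in\R,
\end{equation}
where $C,c$ depend only on $\gamma$. We may assume that $Cs\le1$.

In this section we use the algebra of Section \ref{alg} with $K=\{0\}$ and $\kappa=\nu/\rho$, and we write $\tau=\rho^3y_2$. When $t$ is frozen, we take $t=\hbar$, $D=\lfloor s/10\hbar\rfloor$, and the lattice
\[
y_{(k,j)}=(I_k/\rho^2,\ \tau_j/\rho^3).
\]
Let $\cA_s^+$ consist of the elements whose coefficients $a_{d,n}$ vanish at $y_1=t(k+\frac12)$ for all integers $0\le k<-n_1$. This is a closed subalgebra, stable under the bracket. For $a\in\cA_s^+$, the values of $\Op(a)w$ at $k\ge0$ involve only those of $w$ at $k\ge0$. All elements constructed in this section belong to it. Consider the elements of degree one
\[
X=\rho\gamma\big(S_1+(y_1-\tfrac t2)S_1^{-1}\big),\qquad Y=\frac\rho{2i\gamma}\big(S_1-(y_1-\tfrac t2)S_1^{-1}\big).
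\]
Their norms are $\cO(\rho)$, and a direct computation gives
\begin{equation}\label{osc}
g(0)Y^2+\tfrac i2V''(0)X^2=\rho^2\mu y_1 .
\end{equation}
We have $2i\gamma\eta\mathcal G=(\wh\partial_\zeta-\zeta)\mathcal G$ and $\wh D_\eta\mathcal G=\gamma(\wh\partial_\zeta+\zeta)\mathcal G$. Hence $\eta\phi=Y\phi$ and $\wh D_\eta\phi=X\phi$, where $X,Y$ act on the index of $\phi=(\phi_k)_{k\ge0}$. It follows that for $\alpha\in\N^2$, $|\alpha|=\alpha_1+\alpha_2$, and $\hbar(k+|\alpha|)\le s$,
\begin{equation}\label{phi2}
(\wh D_\eta)^{\alpha_1}\eta^{\alpha_2}\phi_k=(Y^{\alpha_2}X^{\alpha_1}\phi)_k,\qquad
|(Y^{\alpha_2}X^{\alpha_1}\phi)_k(\eta)|\le(C\rho)^{|\alpha|}e^{-c\eta^2/\wh}.
\end{equation}

The Hermite coefficients of a sequence $w$ are
\[
(\cC w)(k,j)=\sum_{n;\ n_2=j}\phi_k(\eta_n)w(n).
\]
We consider them on the index sets
\[
\cI_\ell=\{(k,j);\ 0\le k\le\ell D,\ |\tau_j|\le r/4+\ell Dh\},\qquad1\le\ell\le5 .
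\]
On these sets $|\tau_j|\le r/2$, since $Dh=\cO(\nu)$. Let $\chi(\eta)=\exp(-2r(|\eta|-1)_+/\wh)$. If $|\tau_j|\le r/2$ and $n_2=j$, then $W(n)\ge\chi(\eta_n)^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_{n_2=j}\chi(\eta_n)|w(n)|\le C_\rho\wh^{-1/2}\|(Ww)(\cdot,j)\|_{\ell^2},\qquad\|\cC w\|_{\ell^2(\cI_5)}\le C_\rho\wh^{-1}\|w\|_W .
\end{equation}

We now transfer operators to the Hermite side. Let
\[
(Bw)(n)=\sum_lB_l(\eta_n,\tau_{n_2})w(n-l),
\]
where $B_l(\eta,\tau)=\sum_iB_{l,i}(\tau)\eta^i$ is holomorphic in $|\eta|<s/2$. Assume that $|B_l|\le Ae^{-s|l|}(1+|\eta|)^2$, both in that disc and for real $\eta$. If $n_2=j$, then
\[
\eta_n=\eta_{n-l}+\wh\,\omega_l(\tau_j),\qquad\omega_l(\tau)=l_1+\frac{f(\tau-hl_2)-f(\tau)}h=\cO(|l|).
\]
Put
\begin{equation}\label{flat}
B^\flat=\sum_{l,\alpha}B_{l,\alpha_2}(\tau)\frac{(i\omega_l(\tau))^{\alpha_1}}{\alpha_1!}\,Y^{\alpha_2}X^{\alpha_1}S_2^{-l_2},
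\end{equation}
where the term $(l,\alpha)$ is given the degree $|l_2|+|\alpha|$. When $t$ is a variable, we read $h=\nu\rho^2t$ in $\omega_l$. Since
\begin{equation}\label{omega}
|\omega_l|^{\alpha_1}/\alpha_1!\le C^{\alpha_1}e^{s|l|/8},
\end{equation}
the operator $\Op(B^\flat)$ has norm $\cO(A)$ from $\ell^2(\cI_{\ell+1})$ to $\ell^2(\cI_\ell)$.

\begin{lemma}\label{transfer}
We have $\|\cC Bw-\Op(B^\flat)\cC w\|_{\ell^2(\cI_4)}\le AL^{-30}\|w\|_W$.
\end{lemma}

\begin{proof}
The coefficient of $w(n-l)$ in $(\cC Bw)(k,j)$ is $(B_l\phi_k)(\eta_n)$, where we set $B_l=0$ for real $|\eta|>2r/\nu$. Let $N=D-|l_2|$ and suppose that $N\ge0$. First replace $B_l$ by its Taylor polynomial of order $N$ in $\eta$. For all real $\eta$, the remainder is at most $Ae^{-s|l|}(C|\eta|)^{N+1}(1+|\eta|)^2$. Next replace each $(\eta^{\alpha_2}\phi_k)(\eta_{n-l}+\wh\omega_l)$ by its Taylor polynomial of order $N-\alpha_2$ in $\omega_l$. By the identity in \eqref{phi2}, the terms so obtained add up to $\Op(B^\flat)\cC w$.

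We have $(1+|\eta|)^2e^{-c\eta^2/\wh}\le C\chi(\eta)$, and $\chi$ varies by a factor at most $e^{Cr|l|}$ between $\eta_{n-l}$ and $\eta_n$. By \eqref{phi2} and \eqref{omega}, the two replacements therefore cause an error at most
\[
CAe^{-3s|l|/4}(C\rho)^{(N+1)_+}\chi(\eta_n).
\]
The same expression bounds the whole coefficient when $N<0$. For small $\rho$ it is at most $CAe^{-sD/4}e^{-s|l|/2}\chi(\eta_n)$. We apply \eqref{CS} to $w(\cdot-l)$, whose norm is at most $e^{Cr|l|}\|w\|_W$, and sum over $l$. The result is $\le C_\rho A\wh^{-1}e^{-sD/4}\|w\|_W$.
\end{proof}

\subsection{The Newton scheme}

We apply \eqref{flat} to $B=H-\eps^{-1}E(\tau_{n_2})$. By \eqref{pform},
\[
B_l(\eta,\tau)=\delta_{l,0}\,g(f(\tau)+\nu\eta,\tau)\eta^2+\widehat Q_l(f(\tau)+\nu\eta,\tau).
\]
These coefficients are holomorphic in $\tau$ and decay like $e^{-10s|l|}$, so $B^\flat=\cO(1)$ in $\cA_{3s}^+$, with $t$ a variable. Let us move the expression \eqref{osc} from degree $2$ to degree $0$, which does not affect $\Op$. Then $\rho^{-2}(\eps^{-1}E(\tau)+B^\flat)$ becomes
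\[
N_0+R'+R'',\qquad N_0=\frac{E(\rho^3y_2)}{\eps\rho^2}+\mu y_1 .
\]
Here $N_0$ has degree $0$, $R'$ collects the terms with $n_2\ne0$, and $R''$ the remaining ones. We have $\|R'\|_{3s}=\cO(\rho^{-2})$. The element $\rho^2R''$ is obtained by substituting $X,Y$ for $x_1,\eta$ in the Taylor series of
\[
\big(g(f(\tau)+\nu\eta,\tau)-g(0)\big)\eta^2+\langle Q\rangle_2(x_1,f(\tau)+\nu\eta,\tau)-\tfrac i2V''(0)x_1^2 .
\]
On a fixed polydisc, this function is $i(V(x_1)-\frac12V''(0)x_1^2)+\cO(\rho^3)$, since $\tau=\cO(\rho^3)$. Hence $\|R''\|_{3s}=\cO(\rho)$.

If $N$ is diagonal, then $\{GS^n,N\}=(\Delta_nN)GS^n$. We have
\[
\Delta_nN_0=\mu n_1+\frac{n_2}\nu\int_0^1E'\big(\rho^3(y_2+\sigma\kappa tn_2)\big)\,d\sigma .
\]
The integral is $E'(0)+\cO(\rho^3)$ and $\mu\notin\R$, so
\begin{equation}\label{div}
|\Delta_nN_0|\ge c_1(|n_1|+|n_2|/\nu).
\end{equation}
Let $s'\le3s$ and let $\cF$ be diagonal, with $\|\nabla_y\cF\|_{s'}:=\sum_i\|\partial_{y_i}\cF\|_{s'}\le c_1/2$. On the elements with a given shift $n\neq0$, multiplication by $\Delta_n\cF$ has norm at most $c_1|n|/2$. So if $R$ has no diagonal part, a Neumann series solves
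\begin{equation}\label{coh}
\{G,N_0+\cF\}=-R,\qquad\|G\|_{s'}\le C\|R\|_{s'},
\end{equation}
with $G$ having no diagonal part. If only shifts with $n_2\ne0$ occur in $R$, then $C$ may be replaced by $C\nu$. The solution is obtained by multiplying coefficients by holomorphic functions, so it lies in $\cA^+_{s'}$ when $R$ does.

We first remove $R'$. Let $\{G_{-1},N_0\}=-R'$, so that $\|G_{-1}\|_{3s}=\cO(\nu\rho^{-2})$. Then $e^{\ad_{G_{-1}}}(N_0+R'+R'')=N_0+R_0$, where
\begin{equation}\label{R0}
R_0=R''+\sum_{k\ge1}\ad_{G_{-1}}^k\Big(\frac{R'+R''}{k!}-\frac{R'}{(k+1)!}\Big).
\end{equation}
By Lemma \ref{lie}, $\|R_0\|_{2s}=\cO(\rho+\nu\rho^{-4})=\cO(\rho)$.

Now let $s_i=s(1+2^{-i})$ and $\cF_0=0$. Given $N_0+\cF_i+R_i$, let $R_i^{\rm d}$ be the diagonal part of $R_i$, and solve $\{G_i,N_0+\cF_i\}=R_i^{\rm d}-R_i$. Applying $e^{\ad_{G_i}}$ produces $N_0+\cF_{i+1}+R_{i+1}$, with
\[
\cF_{i+1}=\cF_i+R_i^{\rm d},\qquad R_{i+1}=\sum_{k\ge1}\ad_{G_i}^k\Big(\frac{R_i}{k!}-\frac{R_i-R_i^{\rm d}}{(k+1)!}\Big).
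\]
Lemma \ref{lie} and \eqref{coh} give $\|R_{i+1}\|_{s_{i+1}}\le C4^i\|R_i\|_{s_i}^2$, as long as $4^i\|R_i\|_{s_i}$ is small. Cauchy's inequality gives $\|\nabla_yR_i^{\rm d}\|_{s_{i+1}}\le C2^i\|R_i\|_{s_i}$. By induction,
\begin{equation}\label{quad}
\|R_i\|_{s_i}\le4^{-i}(C\rho)^{2^i},\qquad\|\nabla_y\cF_i\|_{s_i}\le C\rho,
\end{equation}
so for small $\rho$ the iteration continues indefinitely, and $\sum\|G_i\|_s=\cO(\rho)$. Let $\cF=\lim\cF_i$ and, for $t=\hbar$, let $U=\lim e^{G_i/\hbar}\cdots e^{G_{-1}/\hbar}$. We have proved the following.

\begin{prop}\label{normal}
There is a diagonal $\cF\in\cA_s$ with $\|\cF\|_s+\|\nabla_y\cF\|_s=\cO(\rho)$ such that, for $t=\hbar$,
\[
U(N_0+R'+R'')=(N_0+\cF)U,\qquad U^{\pm1}\in\cA_s^+,\qquad\|U^{\pm1}\|_s\le e^{C\rho/\hbar}.
\]
\end{prop}

The function in Theorem \ref{main} is defined on $\Omega=\{|\tau|<s\rho^3/2,\ |I|<s\rho^2/2\}$ by
\begin{equation}\label{Fdef}
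F(\tau,I)=\mu I+\rho^2\sum_{d\le D}\cF_{d,0}(I/\rho^2,\tau/\rho^3,\hbar).
\end{equation}
Thus $\rho^2\Op(N_0+\cF)$ is the multiplication by $\lambda_{j,k}/\eps$. We have $F=\mu I+\cO(\rho^3)$, $\partial_IF=\mu+\cO(\rho)$ and $\partial_\tau F=\cO(1)$. As in \eqref{div}, it follows that
\begin{equation}\label{sep}
|\lambda_{j,k}-\lambda_{j',k'}|\ge c\,\eps\wh\,\big(|k-k'|+|j-j'|/\nu\big).
\end{equation}

\subsection{The asymptotic expansion of the normal form}

\begin{prop}\label{Fasym}
The function \eqref{Fdef} has the expansion \eqref{Fexp}, with coefficients as described in Theorem \ref{main}.
\end{prop}

\begin{proof}
In this proof $\rho$ is fixed. The construction of $\cF$ makes sense for all $Q$ in a small ball around $iq$ in the space of bounded holomorphic functions, and it is holomorphic in $Q$. It extends to $\nu=0$, where $1/\Delta_nN_0=0$ for $n_2\ne0$.

We claim that $\cF$ is smooth in $\nu\ge0$. The product is holomorphic in $|\kappa|<1$. At fixed $\kappa$, \eqref{div} gives $\partial_\nu^\ell(1/\Delta_nN_0)=\cO_\ell(|n|^\ell)$. The step number $i$ is holomorphic in $(\cF_i,R_i)$ on a ball of radius $c4^{-i}$ around their actual values. Splitting the loss $s_i-s_{i+1}$ into three equal parts, to bound $\nabla_y\cF_i$, the powers of $|n|$, and the Lie series, we see that the derivatives of order $\le\ell$ of
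\[
(\nu,\cF_i,R_i)\mapsto(\cF_{i+1},R_{i+1})
\]
are bounded by $C_\ell^{i+1}$. By the chain rule and induction on $\ell$, the $C^\ell$ norm in $\nu$ of $(\cF_i,R_i)$ is at most $\exp(C_\ell(i+1)^2)$. Interpolating with \eqref{quad}, we find that $\cF_i$ converges in every $C^\ell$, uniformly in $Q$. This proves the claim.

For $|y|\le s/2$, the function $\cF_{d,0}$ is $\cO(e^{-sd})$ and holomorphic in $|t|<s/2d$. Its Taylor remainder of order $N$ at $t=\hbar$ is thus $\cO_N(e^{-sd}(d\hbar)^N)$ for $d\le D$. The terms with $d>D$ contribute $\cO(\hbar^\infty)$ to each Taylor coefficient. Summing over $d$ and inserting \eqref{Qexp}, we obtain \eqref{Fexp}.

To identify the first coefficients, let $\beta=0$ and $Q=Q_0=iq+\cO(\nu^2)$. We have $G_{-1}=\nu G'+\cO(\nu^2)$, where $G'$ is obtained from $-R'|_{\nu=0}$ by dividing each term by $n_2E'(\tau)$. Both $G'$ and $R'|_{\nu=0}$ are series in $X$ and $S_2^{\pm1}$ with coefficients depending on $\tau$, so they commute when $\kappa=0$. Hence \eqref{R0} gives $R_0=R''+\nu\{G',R''\}+\cO(\nu^2)$, and only shifts with $n_2\ne0$ occur in the middle term. The map $R_0\mapsto\cF$ is invariant under the automorphisms $S_2\mapsto e^{i\sigma}S_2$, $\sigma\in\R$, which fix $R''$. Averaging in $\sigma$, we see that its differential at $R''$ annihilates the middle term. Modulo $\cO(\nu^2)$ we may therefore start the iteration from $R''$. Then $n_2=0$ throughout, and $\tau$ is a parameter.

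Set $t=0$, $S_1=u$ and $y_1=uv$. In an element of $\cA_s^+$, the coefficient of $S_1^{-n}$, $n>0$, is then divisible by $y_1^n$. By the Schwarz lemma, the element becomes a holomorphic function on $\{|u|<1,\ |v|<s\}$, bounded by its norm. The bracket becomes the Poisson bracket in $(u,v)$, and $X,Y$ become $x_1=\rho\gamma(u+v)$, $\eta=\rho(u-v)/2i\gamma$. Each $e^{\ad_{G_i}}$ is now the composition with a Hamilton flow. By \eqref{quad}, these flows compose to a holomorphic canonical transformation close to the identity, which takes
\[
g(f(\tau)+\nu\eta,\tau)\eta^2+i\langle q\rangle_2(x_1,f(\tau)+\nu\eta,\tau)+\cO(\nu^2)
\]
to a function of $I=\rho^2uv$. As $(2\pi)^{-1}\oint\eta\,dx_1=\pm I$ on the circles $|u|={\rm const}$ in $\{\rho^2uv=I\}$, this identifies $F_0(\tau,I,0,0)$ and gives the first formula in \eqref{Fprop}. It also shows that $F_0(\tau,0,\nu,0)$ is, modulo $\cO(\nu^2)$, the critical value of the function just displayed. The $\nu$-derivative of that function vanishes at $\nu=\eta=0$, which gives the second formula.

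Finally let $\nu=0$. Call an element even if the Taylor series in $t$ of each $a_{d,n}(y-tn^\kappa/2,t)$ is even. The elements $X,Y$ are even. By the product formula, $ab+ba$ and $\{a,b\}$ are even when $a,b$ are, and \eqref{coh} has an even solution for even data. At $\nu=0$, $R''$ is a combination of powers of $X$ and of $Y^2$, so it is even. Hence $\cF$ is even. Since $Q_1=0$ at $\nu=0$, the third formula follows.
\end{proof}

\subsection{The normal form as an intertwining relation}

Define $\cJ w=(\Op(U)\cC w)|_{\cI_3}$, and let $\lambda$ be the multiplication by $\lambda_{j,k}$ on $\ell^2(\cI_3)$.

\begin{prop}\label{inter}
We have
\begin{gather}
\|\cJ w\|\le L\|w\|_W,\qquad\|\cC w\|_{\ell^2(\cI_2)}\le L\|\cJ w\|+L^{-20}\|w\|_W,\label{J1}\\
\|\cJ Hw-\eps^{-1}\lambda\cJ w\|\le L^{-20}\|w\|_W .\label{J2}
\end{gather}
If $(k,j)\in\cI_1$ and $\hbar k\le\sqrt\rho$, there is $w_0$, supported in $[\xi_n]\le r$, with $(\cJ w_0)(k,j)=1$ and $\|w_0\|_{\ell^2}\le L$.
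\end{prop}

\begin{proof}
The bounds \eqref{J1} follow from \eqref{CS} and from \eqref{op1}, applied to $U^{-1}U=1$. By Lemma \ref{transfer}, $\cC Hw=\rho^2\Op(N_0+R'+R'')\cC w+\cO(L^{-30})\|w\|_W$ on $\cI_4$. We apply $\Op(U)$ and use Proposition \ref{normal} and \eqref{op1}. Since $N_0$ has degree $0$, it does not enter the errors, and we get \eqref{J2}.

For the last statement, let $m=(k,j)$. The entries of $\Op(U^{\pm1})$ at $(m,m')$ and $(m',m)$ are bounded by $e^{C\rho/\hbar-s|m-m'|}$, and the entry of $\Op(U)\Op(U^{-1})$ at $(m,m)$ is $1+\cO(L^{-20})$. Hence there is $m'=(k',j')$, with $k'\ge0$ and $|m-m'|\le\sqrt\rho/\hbar$, such that the entry of $\Op(U)$ at $(m,m')$ has modulus at least $e^{-C\rho/\hbar}$.

Poisson's summation formula gives, for $|\zeta|,|\zeta'|\le\rho$,
\begin{equation}\label{poisson}
\sum_{n_2=j',\ |\eta_n|\le1}\mathcal G(\eta_n,\zeta)\mathcal G(-\eta_n,\zeta')=c_\gamma\wh^{-1/2}e^{\zeta\zeta'/\wh}+\cO(e^{-c/\wh}),\qquad c_\gamma\ne0 .
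\end{equation}
Let $w(n)=\phi_{k'}(-\eta_n)$ for $n_2=j'$, $|\eta_n|\le1$, and $w(n)=0$ otherwise. Then $\|w\|=\cO(\wh^{-1/2})$. Taking Taylor coefficients in \eqref{poisson}, we get on $\cI_5$
\[
\cC w=c_\gamma\wh^{-1/2}\,\hbar^{k'}k'!\;\delta_{m'}+\cO(e^{-c/\wh}).
\]
Since $\hbar k'\le2\sqrt\rho$, we have $\hbar^{k'}k'!\ge(\hbar k'/e)^{k'}\ge\exp(-C\sqrt\rho\,|\log\rho|/\hbar)\ge L^{-1/10}$. Thus $|(\cJ w)(m)|\ge L^{-1/2}$, and a multiple of $w$ has the required properties.
\end{proof}

\section{A priori estimates in the resonant region}\label{res}

\begin{prop}\label{reson}
Let $|\Re z|\le\rho r$ and $\Im z\le\eps r$. For every $w$ supported in $[\xi_n]\le r$,
\[
\|w\|_W\le L\big(\|(H-z/\eps)w\|_W+\|\cC w\|_{\ell^2(\cI_2)}\big).
\]
\end{prop}

\begin{proof}
{\it Step 1: conjugation.} We now use the algebra of Section \ref{alg} with $\kappa=1$, frozen $t=\wh$, $K=\{y\in\R^2;\ [\nu y]\le2r\}$ and the lattice $y_n=\xi_n/\nu$. We identify $e^{il\cdot x}$ with $S^{-l}$, of degree $|l|$, and functions of $y$ are placed to the left. The function $\eta=y_1-f(\nu y_2)/\nu$ has a bounded gradient. Since $s$ is small, $|\Im\eta|\le1/2$ within distance $4s$ of $K$, and there $\nu y=\cO(r)$.

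Up to $\cO(e^{-c/\wh})$ in the operator norm for $\|\cdot\|_W$, we have $H=\Op(N+\mathsf Q)$, where $N=p(\nu y)/\eps$ has degree $0$ and is real on $K$, and
\[
\mathsf Q=\sum_l\widehat Q_l(\nu y)S^{-l}=iq(x,0)+\cO(r)\quad\text{in }\cA_{4s}.
\]
By \eqref{pform},
\[
\nu\nabla N=(0,E'(0))+\cO(r),\qquad\partial_{y_1}N=2g(0)\eta\,(1+\cO(r)),\qquad\nabla^2N=\cO(1).
\]
Let $\psi(x)$ be the solution of $E'(0)\partial_{x_2}\psi=q(x,0)-V(x_1)$ with $\langle\psi\rangle_2=0$, and put
\[
\mathsf G_1=-\nu\psi(x),\qquad\mathsf G_2=\rho^5g(0)\frac\eta{1+\eta^2}V'(x_1).
\]
Since $\Delta_nN=n\cdot\nabla N+\cO(\wh|n|^2)$, we have $\{\mathsf G_i,N\}=i\nabla N\cdot\partial_x\mathsf G_i+\cO(\wh)$. Therefore, in $\cA_{4s}$,
\[
\{\mathsf G_1,N\}=-i(q(x,0)-V)+\cO(r),\qquad
\{\mathsf G_2,N\}=2i\rho^5g(0)^2\frac{\eta^2}{1+\eta^2}V''+\cO(r).
\]
Both brackets are bounded, so Lemma \ref{lie} controls the remaining terms of the Lie series. We first get $e^{\ad_{\mathsf G_1}}(N+\mathsf Q)=N+iV+\cO(r)$ in $\cA_{3s}$. When we apply $e^{\ad_{\mathsf G_2}}$, the terms of second and higher order are $\cO(\rho^{10})=\cO(r)$. Computing $\{\mathsf G_2,iV\}$ from \eqref{brack}, we obtain in $\cA_s$
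\begin{equation}\label{conj}
\widetilde H:=\widetilde U(N+\mathsf Q)\widetilde U^{-1}=N+a_1+ia_2+\cO(r),\qquad\widetilde U=e^{\mathsf G_2/\wh}e^{\mathsf G_1/\wh},
\end{equation}
with the real symbols
\[
a_1=\rho^5g(0)\Big(\frac\eta{1+\eta^2}\Big)'V'(x_1)^2,\qquad a_2=V(x_1)+2\rho^5g(0)^2\frac{\eta^2}{1+\eta^2}V''(x_1).
\]
Near $x_1=0$ we have $V\ge cx_1^2$ and $V''\ge c$, and elsewhere $V\ge c$. Hence
\begin{equation}\label{pos}
a_2\ge0,\qquad a_2\ge c\rho^9\ \text{ outside }\ \Sigma=\{|x_1|\le\rho^2,\ |\eta|\le\rho^2\}.
\end{equation}

Note that $\|\widetilde U^{\pm1}\|_s\le e^{C\rho^5/\wh}\le L^{1/10}$. Put
\[
\widetilde w=\Op(\widetilde U)w,\qquad v=W\widetilde w,\qquad v'=W(\Op(\widetilde H)-z/\eps)\widetilde w .
\]
All these sequences are supported in $[\xi_n]\le r+\cO(\nu)$. By \eqref{op1},
\begin{equation}\label{back}
\|w\|_W\le2L^{1/10}\|v\|,\qquad\|v'\|\le L^{1/10}\|(H-z/\eps)w\|_W+L^{-20}\|w\|_W .
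\end{equation}

{\it Step 2: positivity.} Consider the wave packet transform
\[
T_jv(x_1,\eta)=c\,\wh^{-1/4}\sum_{n_2=j}v(n)\exp\frac{i\eta_nx_1-\gamma^2(\eta_n-\eta)^2}{\wh},\qquad|x_1|\le\pi,\ \eta\in\R,
\]
normalized so that $\sum_j\|T_jv\|^2_{L^2}=\|v\|^2$. For $a=a_1,a_2$ we have
\[
(\Op(a)v,v)=\sum_j\iint a\,|T_jv|^2\,dx_1\,d\eta+\cO(\wh^{1/2})\|v\|^2,
\]
as one sees by integrating first in $x_1$ and using that the Gaussians have width $\wh^{1/2}$. Together with \eqref{op2}, \eqref{conj} and \eqref{pos}, this gives
\[
\Im(v',v)\ge c\rho^9\Big(\|v\|^2-\sum_j\|T_jv\|_{L^2(\Sigma)}^2\Big)-Cr\|v\|^2 .
\]
Since $r=\rho^{10}$, we conclude that
\begin{equation}\label{gard}
\|v\|^2\le C_\rho\|v'\|^2+C\sum_j\|T_jv\|^2_{L^2(\Sigma)}.
\end{equation}

{\it Step 3: the terms on $\Sigma$.} The $n$ with $|\eta_n|>1$ contribute $\cO(e^{-c/\wh})\|v\|^2$ to the last sum. If $|\eta_n|\le1$ and $|\tau_{n_2}|>r/4$, then $|N(y_n)-z/\eps|\ge cr/\eps$. As $\widetilde H-N=\cO(1)$, the restriction of $v$ to these $n$ has norm $\cO(\eps/r)(\|v'\|+\|v\|)$. Both contributions can be absorbed, so we may restrict the sum in \eqref{gard} to $|\tau_j|\le r/4$. For such $j$ we may also replace $v$ by $\widetilde w$. Indeed, $W=1$ for $|\eta_n|\le1$, and for $|\eta_n|>1$ the Gaussian decay dominates $W^{-1}$.

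Let $(x_1,\eta)\in\Sigma$ and define $\zeta=\cO(\rho^2)$ by $2i\gamma\zeta=ix_1+2\gamma^2\eta$. The exponential in $T_j$ equals $\mathcal G(\eta_n,\zeta)\exp(-(\gamma^2\eta^2+\zeta^2/2)/\wh)$, and the last factor is at most $e^{C\rho^2/\hbar}$ in modulus. We insert the series \eqref{gen}. The moduli of its coefficients add up to at most $e^{C\rho/\hbar}$. By \eqref{phi1}, a term with $k>D$ is bounded by
\[
(C\rho^2/\hbar k)^{k/2}e^{-c\eta_n^2/\wh}\le e^{-k}e^{-c\eta_n^2/\wh}.
\]
Using \eqref{CS}, we obtain
\[
\Big(\sum_{|\tau_j|\le r/4}\|T_j\widetilde w\|^2_{L^2(\Sigma)}\Big)^{1/2}\le L^{1/5}\|\cC\widetilde w\|_{\ell^2(\cI_1)}+L^{-20}\|v\| .
\]
Finally, Lemma \ref{transfer} applies to $B=\Op(\widetilde U)$ with $A=L^{1/10}$, and gives
\[
\|\cC\widetilde w\|_{\ell^2(\cI_1)}\le CL^{1/10}\|\cC w\|_{\ell^2(\cI_2)}+L^{-20}\|w\|_W .
\]
The last two estimates, \eqref{gard} and \eqref{back} prove the proposition.
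\end{proof}

\section{The global Grushin problem}\label{gru}

We now fix $\rho$, and the constants may depend on it. Choose $c'>0$ such that Proposition \ref{reson}, and Proposition \ref{obs} with $r/2$ in place of $r$, apply in
\[
\mathcal R'=\{|z|<c',\ \Im z<c'\eps\}.
\]
The constant $C_0$ is chosen last.

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in\mathcal R'$, $u\in H(m)$, $v=\eps^{-1}(P_\eps-z)u$ and $w=1_r\cU u$. On the support of $\cU u-w$ we have $W\le e^{-r^2/2h}$. Since $\eps\ge h^2$, Proposition \ref{fio} gives, for some $c_2>0$,
\[
\|(H-z/\eps)w-1_{2r}\cU v\|_W\le e^{-3c_2/h}\|u\| .
\]
As $W=1$ on $[\xi_n]\le r/2$, Proposition \ref{obs} gives, for small $\eps$,
\begin{equation}\label{g1}
\|u\|\le e^{c_2/h}(\|v\|+\|w\|_W).
\end{equation}
Consequently
\begin{equation}\label{g2}
\|(H-z/\eps)w-1_{2r}\cU v\|_W\le e^{-2c_2/h}(\|v\|+\|w\|_W).
\end{equation}
Since $L=e^{\cO(\nu)/h}$, we have $e^{-c_2/h}\le L^{-40}$ for small $\nu$. By Proposition \ref{reson} and \eqref{J1},
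\begin{equation}\label{g3}
\|w\|_W\le2L^2\big(\|(H-z/\eps)w\|_W+\|\cJ w\|\big).
\end{equation}

By \eqref{sep}, there is $c_3>0$ such that the points $\lambda_{j,k}$ are at least $10c_3\eps\wh$ apart. Let $\mathcal D_{j,k}$ be the disc of radius $c_3\eps\wh$ around $\lambda_{j,k}$. Suppose first that $z\in\mathcal R$ lies in none of these discs and that $v=0$. Then \eqref{g2} and Proposition \ref{inter} give $\|\eps^{-1}(\lambda-z)\cJ w\|\le2L^{-20}\|w\|_W$, and hence $\|\cJ w\|\le L^{-19}\|w\|_W$. Now \eqref{g3} implies that $w=0$, and \eqref{g1} that $u=0$. So $z$ is not an eigenvalue.

Next let $\mathcal D_{j,k}$ meet $\mathcal R$. For $C_0$ large it is contained in $\mathcal R'$. Since $F=\mu I+\cO(\rho^3)$, with a constant independent of $\rho$, and $\Im\mu>0$, we have $\hbar k\le\sqrt\rho$. Also $|\tau_j|\le r/4$, so $(k,j)\in\cI_1$. Take $w_0$ from Proposition \ref{inter} and put
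\[
R_-u_-=u_-\,\cU^*w_0,\qquad R_+u=(\cJ1_r\cU u)(k,j).
\]
For $z\in\mathcal D_{j,k}$ we consider the Fredholm operator of index zero
\[
\mathcal P(z)=\begin{pmatrix}\eps^{-1}(P_\eps-z)&R_-\\R_+&0\end{pmatrix}:H(m)\times\Cx\to L^2\times\Cx .
\]
Suppose that $\mathcal P(z)(u,u_-)=(0,v_+)$, so that $v=-u_-\cU^*w_0$. By \eqref{g2} and Proposition \ref{fio},
\[
(H-z/\eps)w=-u_-w_0+\cO(L^{-30})(|u_-|+\|w\|_W)
\]
in the norm $\|\cdot\|_W$. Applying $\cJ$ and using \eqref{J2}, we get
\begin{equation}\label{g4}
\eps^{-1}(\lambda-z)\cJ w=-u_-\cJ w_0+\cO(L^{-20})(|u_-|+\|w\|_W).
\end{equation}
The component $(k,j)$ of $\cJ w$ is $v_+$. On the other components, $|\lambda-z|/\eps\ge c_3\wh\ge L^{-1}$. Therefore
\[
\|\cJ w\|\le|v_+|+2L^3|u_-|+\cO(L^{-19})\|w\|_W,
\]
and \eqref{g3} gives $\|w\|_W\le CL^5(|u_-|+|v_+|)$. The component $(k,j)$ of \eqref{g4} now reads
\begin{equation}\label{g5}
u_-=\eps^{-1}(z-\lambda_{j,k})v_++\cO(L^{-15})(|u_-|+|v_+|).
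\end{equation}
If $v_+=0$, we find successively that $u_-=0$, $w=0$ and, by \eqref{g1}, $u=0$. Thus $\mathcal P(z)$ is invertible. By \eqref{g5}, the lower right entry of its inverse is the holomorphic function
\[
E_{-+}(z)=\eps^{-1}(z-\lambda_{j,k})+\cO(L^{-15}).
\]
The eigenvalues of $P_\eps$ in $\mathcal D_{j,k}$, counted with algebraic multiplicity, are the zeros of $E_{-+}$, see \cite{SZ}. By Rouch\'e's theorem there is exactly one, and it lies within $\eps L^{-10}$ of $\lambda_{j,k}$. We have $L^{-10}=e^{-c_0/\wh}$ with $c_0=10\rho^{7/3}$. Together with Proposition \ref{Fasym}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Label the minimum points by $\sigma$, and use the same $s$ and $\rho$ for all of them. There is one operator $\cU$ for each torus. Proposition \ref{obs} holds with the sum of the corresponding terms on the right, by the same proof with $\omega$ a neighborhood of the union. After a translation of $x_1$, Section \ref{nf} provides $\cC^\sigma$, $\cJ^\sigma$ and $\lambda^\sigma_{j,k}$ for each $\sigma$. On a given torus, \eqref{pos} holds with $\Sigma$ a union of squares, one for each minimum point $x^\sigma$. Hence Proposition \ref{reson} holds with the sum of the terms $\|\cC^\sigma w\|_{\ell^2(\cI_2)}$.

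The vector $w_0^\sigma$ of Proposition \ref{inter} satisfies $\cJ^{\sigma'}w_0^\sigma=\cO(L^{-30})$ if $\sigma'\ne\sigma$ lies on the same torus. Indeed, up to a constant of modulus one, the sum \eqref{poisson} then carries the factor $e^{i\eta_n(x^{\sigma'}-x^\sigma)/\wh}$, and all terms in Poisson's formula are $\cO(e^{-c/\wh})$. For different tori we have $\cU'\cU^*=\cO(e^{-c/h})$.

Let $z_0\in\mathcal R$. Each family has at most one point $\lambda^\sigma$ within $2c_3\eps\wh$ of $z_0$. We form the Grushin operator with one row and one column for each such point. The preceding argument shows that it is invertible for $|z-z_0|<c_3\eps\wh$, with
\[
E_{-+}(z)=\eps^{-1}\operatorname{diag}(z-\lambda^\sigma)+\cO(L^{-15}).
\]
Outside the discs of radius $\eps L^{-10}$ around the $\lambda^\sigma$, we thus have $\det E_{-+}=(1+\cO(L^{-5}))\prod_\sigma\eps^{-1}(z-\lambda^\sigma)$. The connected components of the union of these discs have diameter $\cO(\eps L^{-10})$, and Rouch\'e's theorem on each of them finishes the proof.
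\end{proof}

\section{Examples showing that the lower bounds are necessary}\label{ex}

For $B\ge0$, consider the operator on $\T^2$
\[
P_\eps=-h^2\Delta-1+Bh\sin x_1+i\eps(2-\cos x_1-hD_{x_2}).
\]
It satisfies \eqref{H1}, \eqref{H2} and \eqref{H3}, with $\Lambda_0=\{\xi=(0,1)\}$, $V=1-\cos x_1$ and $q_0=0$. Indeed, all long time averages on the other tori in $p^{-1}(0)$ are at least $1$. By Theorem \ref{main}, there are eigenvalues with $z\to0$ and $\Im z/\eps\to0$ as $\eps,\wh,\beta\to0$. This fails when $\wh$ or $\beta$ is not small.

\begin{prop}\label{sharp}
{\rm(i)} Let $B=0$. For every $A>0$ there is $c>0$ such that, for $0<\eps\le Ah^2$, no eigenvalue satisfies $|z|<c$, $\Im z<c\eps$.

{\rm(ii)} Let $B>0$ and $\eps=Bh$. Then no eigenvalue satisfies $|z|<1/2$, $\Im z<\eps/2$.
\end{prop}

\begin{proof}
By separation of variables, $z=h^2j^2-1+i\eps(1-hj)+h^2w$, where $j\in\Z$ and $w$ is an eigenvalue of $D^2+h^{-2}(Bh\sin x+i\eps V)$ on $\T$.

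(i) Let $u$ be a normalized eigenfunction. Then $\Re w=\|u'\|^2\ge0$ and $h^2\Im w=\eps\int V|u|^2$. The function $\mathsf e=|u|^2+|u'|^2/(1+\Re w)$ satisfies $|\mathsf e'|\le C_A\mathsf e$ and $\int\mathsf e\le2$. So $|u|$ is bounded in terms of $A$, and $\int V|u|^2\ge c_A>0$. If $|z|<c$, then $hj\le1+c$, and $\Im z/\eps\ge c_A-c$. It suffices to take $c=c_A/2$.

(ii) Here $Bh\sin x+i\eps V=i\eps(1-e^{ix})$. The eigenfunctions are entire. Restricting them to the lines $\Im x=t$ and letting $t\to+\infty$, we see that $h^2w=h^2n^2+i\eps$ for some $n\in\Z$. If $|z|<1/2$, then $h^2j^2<3/2$, and $\Im z/\eps=2-hj>1/2$.
\end{proof}

\end{document}
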